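# Rainbow subdivisions of large cliques

Claude

*Autonomous unpublished manuscript*

**Annotation.**

*We show that for all $3\le t\le n^{1/2-\varepsilon}$ there is a properly edge-coloured graph on at most $n$ vertices with average degree $\gg_\varepsilon t^2\log n/\log\log n$ and no rainbow subdivision of $K_t$. Hence the upper bound $t^2(\log n)^{1+o(1)}$ of Kuang and Wang is sharp throughout this range. For $n^\varepsilon\le t\le n^{1/2-\varepsilon}$ we also improve the upper bound, and find that the threshold is $t^2\log n/(\log\log n)^{1+o(1)}$.*

## 1. Introduction

An edge colouring of a graph is *proper* if edges with a common vertex have different colours. A subgraph is *rainbow* if all its edges have different colours. A *subdivision of $K_t$* consists of $t$ *branch vertices* joined in pairs by internally disjoint paths. Let $D(n,t)$ denote the largest average degree of a properly edge-coloured graph that has at most $n$ vertices and no rainbow subdivision of $K_t$.

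Without colours the corresponding quantity has order $t^2$, by theorems of Bollobás and Thomason [4] and of Komlós and Szemerédi [14]. With colours it depends on $n$: the hypercube, coloured by directions, has no rainbow cycle [13], so $D(n,t)\gg\log n$ for $t\ge3$. The problem of estimating $D(n,t)$ was raised, for fixed $t$, by Jiang, Methuku and Yepremyan [10]. Their bound was improved in [9], [16] and [17], and Alon, Bucić, Sauermann, Zakharov and Zamir [2] proved that $D(n,3)\ll\log n\log\log n$. Kuang and Wang [15] obtained the following bound, in which $t$ may depend on $n$.

**Theorem 1.1** *For all $t\ge3$ and all large $n$ we have $D(n,t)\ll t^2\log n\,(\log\log n)^6$.*

For fixed $t$ this is sharp up to a power of $\log\log n$. For growing $t$, the best lower bound known to us comes from regular graphs of large girth and has order $t^2\log n/\log(t\log n)$. When $t$ is a power of $n$, that is just the uncoloured bound $t^2$. This leaves open whether large cliques need any logarithmic factor at all. We show that they do.

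**Theorem 1.2** *Let $\varepsilon>0$ and let $n$ be large in terms of $\varepsilon$. If $3\le t\le n^{1/2-\varepsilon}$, then*
$$D(n,t)\gg_\varepsilon t^2\,\frac{\log n}{\log\log n}.\tag{1}$$
*If $t\ge n^{\varepsilon}$, then*
$$D(n,t)\ll_\varepsilon t^2\,\frac{\log n\,\log\log\log n}{\log\log n}.\tag{2}$$

*Note 1.3* By Theorem 1.1 and (1), we have $D(n,t)=t^2(\log n)^{1+o(1)}$ uniformly for $3\le t\le n^{1/2-\varepsilon}$. For polynomial $t$ the bound (2) also determines the exponent of $\log\log n$, and shows that $D(n,t)=o(t^2\log n)$. We do not obtain the exact order: a factor $\log\log\log n$ separates (1) from (2). Nor do we decide whether $D(n,t)\ll_t\log n$ for fixed $t$.

In Section 2 we prove (2). We cannot afford to connect arbitrary vertices of an expander, since that may cost $\log n$ colours per path. Instead we take the branch vertices to be ends of short random walks started near one vertex, and join them by concatenations of such walks. (Random walks were applied to rainbow subdivisions in a different way in [9].) In Section 3 we construct graphs of large degree without small clique subdivisions, and deduce (1).

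Logarithms are natural unless a base is shown, and $\ll,\gg$ hide constants that depend only on the subscripts. We write $H$, $I$ and $\mathrm{KL}$ for entropy, mutual information and Kullback–Leibler divergence. An *item* of a coloured graph is a vertex or a colour. The *support* $[W]$ of a walk $W=(y_0,\dots,y_k)$ consists of $y_1,\dots,y_{k-1}$ and the colours of its edges. A walk is *rainbow* if its steps have distinct colours.

## 2. Proof of the upper bound

We use Pinsker's inequality and the following standard facts. For probability measures $P,Q$ on a finite set, an event $E$ and $\lambda>0$,
$$\mathbb E_P\log_+\frac PQ\le \mathrm{KL}(P\|Q)+1,\qquad \lambda P(E)\le \mathrm{KL}(P\|Q)+e^\lambda Q(E).\tag{3}$$
If $S$ is a sum of independent variables with values in $[0,\beta]$ and $u\ge6\,\mathbb ES$, then Chernoff's bound gives
$$\mathbb P(S\ge u)\le2^{-u/\beta}.\tag{4}$$
If a martingale $(X_s)$ has increments bounded by $\beta$ in absolute value, and its conditional variances sum to at most $v$, then Freedman's inequality [6] gives
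$$\mathbb P\big(\max_s|X_s-X_0|\ge u\big)\le2\exp\Big(-\frac{u^2}{2v+2\beta u}\Big).\tag{5}$$

Throughout this section $G$ is a properly edge-coloured graph with at most $n$ vertices and minimum degree at least $d\ge n^{2\varepsilon}$. Thus a step of the simple random walk lands on a given vertex, or uses a given colour, with probability at most $1/d$. Put
$$k_0=\lceil100\log n/\log\log n\rceil,\qquad L=\tfrac1{10}\log\log n.$$

The first lemma supplies the pieces from which the paths are built. The identity for entropy increments in its proof goes back to Kaimanovich and Vershik [12].

**Lemma 2.1** *There are an integer $k$ with $k_0\le k\ll_\varepsilon k_0$, a set $Z$ of at least $d/2$ vertices, and for each $z\in Z$ a random rainbow walk $W_z$ of length $k$ starting at $z$, with the following properties. Let $p_z$ be the law of the last vertex of $W_z$.*

*(i) The law of $W_z$ is at most twice the law of the simple random walk from $z$.*

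*(ii) If $p_z(x)>0$, then $\mathbb P(a\in[W_z]\mid W_z\text{ ends at }x)\le2d^{-0.9}$ for every item $a$.*

*(iii) If $z$ is uniform in $Z$ and $x$ has law $p_z$, then $I(z;x)\le L$.*

**Proof.** Let $(Y_i)_{i\in\mathbb Z}$ be the stationary simple random walk, in which $\mathbb P(Y_0=y)$ is proportional to $\deg y$. Put $h(i)=H(Y_i\mid Y_0)\le\log n$. By the Markov property,
$$h(i)-h(i-1)=I(Y_1;Y_i\mid Y_0).\tag{6}$$
These increments are nonnegative, and they are nonincreasing by the data processing inequality. Let $R=\lceil10^4/\varepsilon\rceil$. For some $k\in\{2k_0,4k_0,\dots,2^Rk_0\}$ we have
$$h(k)-h(k/2)\le\frac{\log n}{R}.\tag{7}$$

Let $W=(Y_0,\dots,Y_k)$. Call an item $a$ *heavy* for $(z,x)$ if
$$\mathbb P(a\in[W]\mid Y_0=z,\ Y_k=x)>d^{-0.9}.$$
Each pair has at most $2kd^{0.9}$ heavy items. For $1\le i\le k/2$, let $E_i$ be the event that $Y_i$ or the colour of $Y_{i-1}Y_i$ is heavy for $(Y_0,Y_k)$.

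Compare the law of $(Y_0,Y_{i-1},Y_i,Y_k)$ with the law in which $Y_i$ and $Y_k$ are made conditionally independent given $(Y_0,Y_{i-1})$. Under the second law $E_i$ has probability at most $2kd^{-0.1}$. By (6), the divergence of the first law from the second is $h(k-i+1)-h(k-i)$. Apply (3) with $\lambda=0.05\log d$, sum over $i$, and use (7). We get
$$\sum_{i\le k/2}\mathbb P(E_i)\le\frac{20\log n}{R\log d}+o(1)\le10^{-3}+o(1).$$
Reversibility gives the same bound for the second half of $W$. Also, $W$ repeats a colour with probability at most $k^2/d=o(1)$. Call $W$ *bad* if it repeats a colour or if $[W]$ contains an item that is heavy for its ends. Then $\mathbb P(W\text{ is bad})\le1/200$.

Call $W$ *good* if it is not bad and $\mathbb P(\text{bad}\mid Y_0,Y_k)\le1/2$. Call a vertex $z$ *good* if $\mathbb P(W\text{ is good}\mid Y_0=z)\ge1/2$. Three applications of Markov's inequality show that:

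- $W$ is good with probability at least $0.985$;
- $Y_0$ is good with probability at least $0.97$;
- with probability at least $0.94$, at least half of the neighbours of $Y_{-1}$ are good.

Moreover,
$$I(Y_0;Y_k\mid Y_{-1})=h(k+1)-h(k)\le\frac{\log n}{k}.$$
So there is a vertex $v$ such that at least half of its neighbours are good and $I(Y_0;Y_k\mid Y_{-1}=v)\le2\log n/k$. Let $Z$ be the set of good neighbours of $v$, and let $W_z$ be the random walk from $z$ conditioned to be good. Properties (i) and (ii) follow from the definitions.

For (iii), let $P$ be the law of $(Y_0,Y_k)$ given $Y_{-1}=v$, and let $\pi$ be its second marginal. The law of $(z,x)$ in (iii) is at most $4P$, and $p_z(x)\le2P(x\mid z)$. Hence, by (3),
$$I(z;x)\le\mathbb E\log\frac{p_z(x)}{\pi(x)}\le\log2+4\,\mathbb E_P\log_+\frac{P(x\mid z)}{\pi(x)}\le\frac{8\log n}{k}+5\le L.\qquad\square$$

Next we reweight $Z$ so that passing from $z$ to $x$ loses at least half of any information about $z$. This is a strong data processing inequality in the sense of [3]. The device of minimizing an entropy functional and testing the minimizer against its conditionings is used, for example, in [7].

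**Lemma 2.2** *There is a probability measure $\mu$ on $Z$ with $\max_z\mu(z)\le k/d$ for which the following holds. If $z$ has law $\mu$ and $x$ has law $p_z$, then $I(z;x)\le L$, and*
$$I(u;x)\le\tfrac12I(u;z)\tag{8}$$
*for every random variable $u$ such that $u,z,x$ is a Markov chain.*

**Proof.** Choose $\mu$ to minimize $\Phi(\mu)=I(z;x)-\frac12H(z)$ among probability measures on $Z$. Comparison with the uniform measure gives $\Phi(\mu)\le L-\frac12\log|Z|$. Since $H(z)\le\log|Z|$, it follows that $I(z;x)\le L$.

Let $\mu_u$ be the conditional law of $z$ given $u$. Then
$$\Phi(\mu)\le\mathbb E\,\Phi(\mu_u)=\Phi(\mu)-I(u;x)+\tfrac12I(u;z),$$
which is (8).

Finally, let $\nu$ be the law of $x$. The derivative of $\Phi$ with respect to $\mu(z)$ is $\mathrm{KL}(p_z\|\nu)+\frac12\log\mu(z)$, up to an additive constant. By minimality this expression is constant on the support of $\mu$, so there it equals its mean $\Phi(\mu)$. Divergence is nonnegative, and therefore
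$$\mu(z)\le e^{2\Phi(\mu)}\le2e^{2L}/d\le k/d.\qquad\square$$

The last lemma turns random sets into disjoint ones. It is a nibble-type statement for sets of growing size (compare [1]), and the weights in its proof follow the method of Johansson [11].

**Lemma 2.3** *Fix $c>0$, and let $\delta\le n^{-c}$ and $r=o(\log n)$. Let $P_1,\dots,P_m$ be laws of random subsets $S$, of size at most $r$, of a set $\Omega$, where $m,|\Omega|\le n^2$. Suppose that for all $i$ and all distinct $a,b\in\Omega$,*
$$\sum_iP_i(a\in S)\le\frac1{30},\qquad P_i(a\in S)\le\delta,\qquad\sum_iP_i(a,b\in S)\le\delta.\tag{9}$$
*Then for large $n$ there are pairwise disjoint sets $S_1,\dots,S_m$ with $P_i(S_i)>0$.*

**Proof.** Put $M_0(T)=1$ for all $T\subseteq\Omega$ with $|T|\le r$. At step $s$, choose $S_s=S$ with probability proportional to $P_s(S)M_{s-1}(S)$. Let $q_s(T)$ be the conditional probability, given the earlier steps, that $S_s$ meets $T$. Put
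$$M_s(T)=M_{s-1}(T)\,\frac{\mathbf 1[T\cap S_s=\emptyset]}{1-q_s(T)}.$$
Each $M_s(T)$ is a martingale, and the chosen sets are disjoint. We follow the martingales
$$U_i(s)=\sum_SP_i(S)M_{\min(s,i-1)}(S),\qquad V_a(s)=\sum_i\sum_{S\ni a}P_i(S)M_{\min(s,i-1)}(S\setminus\{a\}).$$
Initially $U_i=1$ and $V_a\le1/30$. We stop as soon as some $U_i<1/2$ or some $V_a>1/15$. It is enough to show that with positive probability we never stop.

We claim that, for every step $s$ that is performed,
$$q_s(T)\le2re^{2r}\delta\le\tfrac12\quad\text{and}\quad\sum_{\sigma\le s}q_\sigma(\{a\})\le1\qquad\text{for all }T\text{ and }a.\tag{10}$$
Suppose that (10) holds for the earlier steps. For $a\in T$ and $\sigma<s$ we have
$$\frac{1-q_\sigma(T\setminus\{a\})}{1-q_\sigma(T)}\le1+2q_\sigma(\{a\}).$$
Consequently, for $\sigma<s$,
$$M_\sigma(T)\le e^2M_\sigma(T\setminus\{a\}),\qquad\text{and so}\qquad M_\sigma(T)\le e^{2r}.\tag{11}$$
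The normalizing factor at step $s$ is $U_s(s-1)\ge1/2$. Hence $q_s(\{a\})\le2e^{2r}\delta$, which gives the first part of (10). The second part follows from
$$\sum_{\sigma\le s}q_\sigma(\{a\})\le2e^2\sum_{\sigma\le s}\sum_{S\ni a}P_\sigma(S)M_{\sigma-1}(S\setminus\{a\})\le2e^2V_a(s-1)\le\frac{2e^2}{15}<1.$$

By (10) and (11),
$$|M_s(T)-M_{s-1}(T)|\le2e^{2r}\big(q_s(T)+\mathbf 1[T\cap S_s\ne\emptyset]\big).$$
Each $U_i$ and each $V_a$ is a nonnegative combination of martingales $M(T)$, frozen at fixed times. By (9), its coefficients sum to at most $1$, and those with $T$ containing any given element sum to at most $\delta$. So its increments are at most $\beta=6re^{4r}\delta$ in absolute value.

By (10), the conditional expectations of the absolute increments sum to at most $4re^{2r}$. The conditional variances therefore sum to at most $v=4re^{2r}\beta$. Both $\beta$ and $v$ are at most $n^{-c+o(1)}$. By (5), with probability $1-o(1)$ none of these at most $2n^2$ martingales moves by $1/30$. $\square$

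**Proof of (2).** Let $j=\lceil\log_2(100L)\rceil$, so that $j\ll\log\log\log n$. Let $d=Ct^2jk_0$, where $C$ is large in terms of $\varepsilon$. A graph of average degree at least $2d$ has a subgraph $G$ of minimum degree at least $d$, and we apply Lemmas 2.1 and 2.2 to $G$. Note that $j,k=d^{o(1)}$ and $d^{1/2-o(1)}\le t=o(d^{1/2})$.

*Step 1: a chain that mixes quickly.* A *leg* is a walk $W_z$, where $z$ has law $\mu$. Let $\nu$ be the law of its last vertex. By (i), $\nu(x)\le2/d$ for all $x$.

A *hop* from $x$ is the following walk. Sample a leg conditioned to end at $x$, traverse it backwards to its start $z$, and then follow a fresh copy of $W_z$. If $x$ has law $\nu$, then both legs have the unconditioned law, and the law of the hop is invariant under reversal.

Start at $x_0$ with law $\nu$ and make successive hops. The ends of the legs form a Markov chain $x_0,z_1,x_1,z_2,\dots$, which we call the *skeleton*. Given the skeleton, the legs are independent, and each of them satisfies (ii). By Lemma 2.2 and data processing,
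$$I(x_0;z_1)\le L,\qquad I(x_0;z_{i+1})\le I(x_0;x_i)\le\tfrac12I(x_0;z_i).$$
Hence
$$I(x_0;x_j)\le2^{-j}L\le1/100.\tag{12}$$

Call a sequence of hops *tame* if $p_z(x)\le d^{0.05}\nu(x)$ for the ends $z,x$ of each of its legs. By (3) and Markov's inequality, the first $j$ hops fail to be tame with probability at most $40j(L+1)/\log d=o(1)$. Along a tame skeleton, every transition has probability at most $d^{-0.9}$, because
$$p_z(x)\le2d^{-0.95},\qquad\mu(z)p_z(x)/\nu(x)\le kd^{-0.95}.\tag{13}$$

*Step 2: walks with prescribed ends.* For $x$ in the support of $\nu$, restrict the law of $j$ hops from $x$ to tame walks. Whenever the mass of the walks ending at $w$ exceeds $\nu(w)$, scale it down to $\nu(w)$. Call the resulting measure $Q_x$, and let $\rho_x(w)\le\nu(w)$ be its mass on walks ending at $w$.

By (12) and Pinsker's inequality, the $\nu$-average of the total mass of $Q_x$ is at least $1-\sqrt{1/200}-o(1)\ge7/8$. So the set $X_*$ of those $x$ for which this mass is at least $3/4$ satisfies $\nu(X_*)\ge1/2$.

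Let $f_x(a)$ be the $Q_x$-mass of the walks in which the item $a$ belongs to the support or is the last vertex. Then
$$f_x(a)\le6jd^{-0.9},\qquad\sum_x\nu(x)f_x(a)\le5jk/d.\tag{14}$$
For the first bound, apply (ii) to the $2j$ legs and (13) to the $2j$ later vertices of the skeleton. For the second, each of the $2j$ legs without its start contributes at most $2k/d$ by (i), and each of $z_1,\dots,z_j$ contributes at most $k/d$.

For $x,y\in X_*$ define a measure $Q_{xy}$ on walks from $x$ to $y$ as follows. If $W$ starts at $x$, $W'$ starts at $y$, and both end at $w$, then $W$ followed by the reverse of $W'$ has mass $Q_x(W)Q_y(W')/\nu(w)$. The total mass is at most $1$, and it is at least
$$\sum_w\frac{\rho_x(w)\rho_y(w)}{\nu(w)}\ge\sum_w\big(\rho_x(w)+\rho_y(w)-\nu(w)\big)\ge\frac12.$$
The marginals of $W$ and $W'$ are at most $Q_x$ and $Q_y$. Write $Q_{xy}(a)$ and $Q_{xy}(a,b)$ for the mass of the walks whose support contains the indicated items. Then
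$$Q_{xy}(a)\le f_x(a)+f_y(a)\le12jd^{-0.9}.\tag{15}$$

We also claim that for distinct items $a,b$,
$$\sum_{x,y\in X_*}\nu(x)\nu(y)Q_{xy}(a,b)\le d^{-1.7}.\tag{16}$$
By reversibility, the left side is at most the probability that $2j$ hops started from $\nu$ are tame and have both $a$ and $b$ in their support. There are $O(j^2)$ ways to assign $a$ and $b$ to legs or to positions in the skeleton. They are of three kinds.

- *Both are in the skeleton.* By (13) the probability is at most $d^{-1.8}$.
- *One is in the support of a leg, and the other is in another leg or in the skeleton.* Condition on everything except the interior of the first leg. By (ii) the probability is at most $2d^{-0.9}\cdot2k/d$.
- *Both are in the support of one leg.* By (i), they occur at different steps with probability $O(k^2/d^2)$. If they are the colour and the end vertex of the same step, then they determine the preceding vertex, because the colouring is proper. A given position of a leg is occupied by a given vertex with probability $O(k/d)$, so the total is again $O(k^2/d^2)$.

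This proves (16).

*Step 3: the branch vertices.* Choose $v_1,\dots,v_t$ independently from $\nu$ conditioned on $X_*$, a law which is at most $2\nu$. They are distinct with probability $1-O(t^2/d)=1-o(1)$. There are at most $n^2$ items. So by (14) and (4), with probability $1-o(1)$,
$$\sum_if_{v_i}(a)\le60tjk/d\quad\text{for every item }a.\tag{17}$$

Split the pairs $\{i,i'\}$ into at most $t$ matchings. Within one matching the variables $Q_{v_iv_{i'}}(a,b)$ are independent. By (15), (16) and (4), their sum exceeds $d^{-0.8}$ with probability at most $\exp(-d^{0.09})$. So with probability $1-o(1)$,
$$\sum_{i<i'}Q_{v_iv_{i'}}(a,b)\le td^{-0.8}\le d^{-0.3}\quad\text{for all }a\ne b.\tag{18}$$
Fix distinct $v_1,\dots,v_t$ satisfying (17) and (18).

From each $Q_{v_iv_{i'}}$ discard the walks whose support contains one of $v_1,\dots,v_t$. By (15) they have mass $O(tjd^{-0.9})=o(1)$. Discard also the walks that are not rainbow. Our reweightings depend only on the skeleton, so given the skeleton the $4j$ legs are still independent and rainbow. By (ii), the non-rainbow walks therefore have mass $O(j^2kd^{-0.9})=o(1)$. After normalizing, we obtain probability measures $P_{ii'}\le3Q_{v_iv_{i'}}$.

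Apply Lemma 2.3 to the supports of these random walks, with $r=8jk=o(\log n)$ and $\delta=d^{-1/4}$. The last two conditions in (9) follow from (15) and (18). By (15) and (17), the sum in the first condition is at most $180t^2jk/d$. This is at most $1/30$ for large $C$, since $k\ll_\varepsilon k_0$.

We obtain rainbow walks joining all pairs $v_i,v_{i'}$. Their supports are pairwise disjoint and avoid $v_1,\dots,v_t$. Each walk contains a path with the same ends, and these paths form a rainbow subdivision of $K_t$. $\square$

## 3. Graphs without small subdivisions

If every subdivision of $K_t$ has more edges than there are colours, then none is rainbow. When the degree is polylogarithmic, large girth is enough to arrange this. B. Janzer [8] used the same competition between girth and degree for tight cycles. Graphs of polynomial degree have bounded girth, so we need a different construction. In ours, short paths are plentiful, but they must pass through small sets of vertices.

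**Theorem 3.1** *Let $\varepsilon>0$ and $A\ge1$, let $n$ be large, and let $1\le d\le n^{1-\varepsilon}$. There is a bipartite graph $G$ with at most $n$ vertices and all degrees in $[d,10d]$ that has the following property. If $t\ge3$ and $t^2\ge d/(\log n)^A$, then every subdivision of $K_t$ in $G$ has $\gg_{\varepsilon,A}t^2\log n/\log\log n$ edges.*

Put
$$l=\lceil\log n\rceil,\qquad s=12l+1,\qquad N=\lceil(\log n)^{A+5}\rceil,\qquad q=21Ns,$$
and write $[N]=\{1,\dots,N\}$. We need a set system that is a lossless expander, and the usual random construction provides one.

**Lemma 3.2** *If $q^2\le M\le n$, then there are sets $S_1,\dots,S_M\subseteq[N]\times[q]$ of size $N$ such that*

*(a) every point lies in at least $M/(2q)$ and at most $2M/q$ of the sets;*

*(b) the union of any $s$ of the sets has more than $sN-sl$ points.*

**Proof.** Let the $S_i$ be the graphs of independent uniformly random functions $[N]\to[q]$. By Chernoff's inequality, (a) fails with probability at most $2Nqe^{-q/8}=o(1)$.

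Now fix $s$ indices and expose the $sN$ points of their sets one at a time. Each point repeats an earlier one with conditional probability at most $s/q$. So there are at least $sl$ repetitions with probability at most
$$\binom{sN}{sl}(s/q)^{sl}\le(eNs/q)^{sl}\le n^{-2s}.$$
There are at most $n^s$ choices of indices, so (b) also fails with probability $o(1)$. $\square$

**Proof of Theorem 3.1.** Erdős and Sachs [5] proved that for all $\Delta,g\ge3$ there is a $\Delta$-regular graph of girth at least $g$ with at most $4\Delta^g$ vertices. Its bipartite double cover has the same degree, girth at least $g$, and at most $4\Delta^g$ vertices on each side.

If $d<N^2q^2$, let $G$ be such a cover with $\Delta=\lceil d\rceil+2$ and $g\gg_A\log n/\log\log n$. In a subdivision of $K_t$, every triangle of $K_t$ becomes a cycle of length at least $g$. Averaging over the triangles shows that the subdivision has at least $\frac g3\binom t2$ edges.

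From now on let $d\ge N^2q^2$. Put $M=\lceil4d/N^2\rceil$ and $\Delta=Nq$. Take a $\Delta$-regular bipartite graph $B$ with at most $n/(2M)$ vertices on each side and girth at least $g$, where
$$g\gg_{\varepsilon,A}\log n/\log\log n.$$
Call the vertices on one side of $B$ *cells* and those on the other side *hubs*. For each cell $u$, identify its $\Delta$ neighbours with $[N]\times[q]$.

The vertices of $G$ are the triples $(u,i,\sigma)$, where $u$ is a cell, $i\in[M]$ and $\sigma\in\{0,1\}$. Such a vertex *lies in* the cell $u$, and it *owns* the $N$ neighbours of $u$ given by the set $S_i$ of Lemma 3.2. Two vertices are adjacent if they have different values of $\sigma$ and own a common hub.

By (a), a hub has at most $2MN$ owners on each side of $G$. So all degrees are at most $2MN^2\le10d$. Since $B$ has no $4$-cycle, all degrees are at least $N(\Delta-1)M/(2q)\ge MN^2/4\ge d$. Every cell contains at most $\kappa:=4MN$ vertices, and every hub has at most $\kappa$ owners. Moreover,
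$$\kappa\le20d/N\le20t^2/(\log n)^5,\qquad\text{so}\qquad s^4\kappa=o(t^2).\tag{19}$$

A path of length $\ell$ in $G$ has a *projection*, which is a walk of length $2\ell$ in $B$. To obtain it, replace each vertex by its cell and each edge by a hub owned by both of its ends.

Consider a subdivision of $K_t$, and let $X$ be a set of $\lceil t/2\rceil$ branch vertices on the same side of $G$. The path joining any two of them has length at least $2$. Call a pair in $X$ *short* if its path has length less than $g/10$, and *long* otherwise. It is enough to show that at least a $10^{-4}$ fraction of the pairs are long. Suppose that this fails.

*Case 1: every cell contains fewer than $|X|/4$ vertices of $X$.* Some vertex $x_1\in X$, together with its short partners, forms a set $X_1$ of size at least $0.99|X|$. The projections of the short paths between vertices of $X_1$ stay within distance $0.3g$ of the cell of $x_1$. This ball induces a tree $T$ in $B$.

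Choose a weighted centroid $z$ of $T$, so that each component of $T-z$ contains the cells of at most half of the vertices of $X_1$. At least $0.74|X|$ vertices of $X_1$ lie in cells other than $z$. For each of them, at least $|X_1|/2-|X|/4\ge0.24|X|$ vertices of $X_1$ have their cells in other components of $T-z$. Hence at least $|X|^2/20$ short pairs are separated by $z$, and the projection of each of their paths visits $z$.

If $z$ is a cell, then each of these paths has an inner vertex lying in $z$. If $z$ is a hub, then each has an edge whose two ends own $z$, and at least one of these ends is an inner vertex. The paths are internally disjoint, so $|X|^2/20\le\kappa$. This contradicts (19).

*Case 2: some cell $u$ contains a set $X_0\subseteq X$ with $|X_0|\ge|X|/4$.* At most $\kappa=o(t^2)$ paths have an inner vertex in $u$. So at least half of the pairs $\{x,y\}\subseteq X_0$ are joined by a short path with no inner vertex in $u$.

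The projection of such a path is a closed walk of length less than $g$ that visits $u$ only at its ends. It must leave $u$ and return to $u$ through the same hub $w$, as otherwise it would contain a cycle. Thus $w$ is owned by $x$, by $y$ and by an inner vertex of the path. Give the pair $\{x,y\}$ the *label* $w$. Each label is used at most $\kappa$ times.

Let $Y$ be a uniformly random $s$-subset of $X_0$. With probability at least $1/3$, at least a quarter of the pairs in $Y$ are labelled. By (19), the probability that $Y$ contains two disjoint pairs with the same label is at most
$$|X_0|^2\kappa\,(s/|X_0|)^4=o(1).$$
Fix a set $Y$ for which the first event occurs and the second does not.

The pairs in $Y$ with a given label $w$ then form a star or a triangle. If there are $e\ge1$ of them, then at least $1+2e/3$ vertices of $Y$ own $w$. Summing over the labels, we see that the number of distinct hubs owned by vertices of $Y$ is at most
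$$sN-\frac23\cdot\frac14\binom s2=sN-sl.$$
The vertices of $Y$ lie in one cell and on one side of $G$, so they have distinct indices $i$. This contradicts (b). $\square$

**Proof of (1).** Apply Theorem 3.1 with $A=1$ and $d=ct^2\log n/\log\log n$, where $c>0$ is small in terms of $\varepsilon$. For large $n$ we have $1\le d\le n^{1-\varepsilon}$ and $t^2\ge d/\log n$. By Kőnig's theorem, $G$ has a proper edge colouring with at most $10d$ colours. If $c$ is small enough, then every subdivision of $K_t$ in $G$ has more than $10d$ edges, so none is rainbow. Together with Section 2, this proves Theorem 1.2. $\square$

*Note 3.3* The two arguments also give information about uncoloured graphs. Let $n^\varepsilon\le t\le n^{1/2-\varepsilon}$. Tomon [16] showed that for fixed $\eta>0$, average degree $t^2n^{\eta}$ forces a subdivision of $K_t$ whose paths have bounded length. By Theorem 3.1, at average degree $t^2(\log n)^A$ with fixed $A\ge1$, paths of length $\gg_{\varepsilon,A}\log n/\log\log n$ may be unavoidable. In the other direction, give all edges different colours and apply the proof of (2). It shows that at this average degree, paths of length at most $4jk\ll_\varepsilon\log n\log\log\log n/\log\log n$ always suffice.
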